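\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{{\mathbb{R}^d_+}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hQ}{{\widehat Q}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title[Optimal fractional Hardy--Maz'ya remainders]{Optimal remainders in the fractional Hardy--Maz'ya inequality on a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

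\begin{document}

\begin{abstract}
For $0<s<1$ and $p>1$ we characterise all measures that can be added as a remainder to the sharp fractional Hardy inequality on $\Rp$. Among angular weights, the borderline case is
$$
\int_\Rp\int_\Rp\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}dy\,dx\ge\mathcal D_{d,s,p}\int_\Rp\frac{|u|^p}{x_d^{sp}}dx+\kappa_{d,s,p}\int_\Rp\frac{|u|^p}{x_d^{sp}(L+\rho)^q}dx,
$$
where $\rho=\frac12\log(1+x_{d-1}^2/x_d^2)$, and $q=2$ for $sp\ne1$, $q=p$ for $sp=1$. We compute the sharp constant $\kappa_{d,s,p}$, as well as the asymptotics of the best constant for the power weight $e^{-\tau\rho}$ as $\tau\to0$. For $p=1$ no angular remainder exists. We also treat Sobolev--Bregman forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical Hardy inequalities}
Let $d\ge2$. We write points of the half-space $\Rp$ as $x=(x',x_d)$, $x_d>0$, and put
$$
\rho=\rho(x):=\log\frac{(x_{d-1}^2+x_d^2)^{1/2}}{x_d}\ge0.
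$$
The Hardy--Maz'ya inequality states that for $p>1$, $\tau>0$ and $u\in C_c^1(\Rp)$,
$$
\int_\Rp|\nabla u|^p\,dx\ge\Big(\frac{p-1}{p}\Big)^p\int_\Rp\frac{|u|^p}{x_d^p}\,dx+C(p,\tau)\int_\Rp e^{-\tau\rho}\frac{|u|^p}{x_d^p}\,dx
$$
with $C(p,\tau)>0$. It is due to Maz'ya \cite{Maz72} for $p=2$, $\tau=1$, and to Tidblom \cite{Tid} in general. Maz'ya and Shaposhnikova \cite{MS} expressed the best value of $C(2,1)$ through an eigenvalue problem. On bounded convex domains Hardy's inequality has a remainder containing the inverse square of a logarithm, with sharp constant $\frac12(\frac{p-1}{p})^{p-1}$; see Brezis and Marcus \cite{BM} and Barbatis, Filippas and Tertikas \cite{BFT}.

\subsection{Fractional Hardy inequalities}
Let $0<s<1$ and $p\ge1$. Throughout the paper
$$
\al=sp,\qquad \ga=\frac{\al-1}{p},\qquad \A=\pi^{\frac{d-1}{2}}\frac{\Gamma(\frac{1+\al}{2})}{\Gamma(\frac{d+\al}{2})},\qquad
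[u]^p=\int_\Rp\int_\Rp\frac{|u(x)-u(y)|^p}{|x-y|^{d+\al}}\,dy\,dx.
$$
Let $\X$ be the class of continuous functions on $\Rp$ with bounded support and $\int|u|^px_d^{-\al}dx<\infty$. It contains $C_c(\Rp)$, and also $C_c(\overline\Rp)$ if $sp<1$. The Hardy difference
$$
I_{s,p}(u):=[u]^p-\mathcal D_{d,s,p}\int_\Rp\frac{|u|^p}{x_d^{\al}}\,dx,\qquad \mathcal D_{d,s,p}=2\A\int_0^1\frac{|1-t^\ga|^p}{(1-t)^{1+\al}}\,dt,
$$
is nonnegative, and $\mathcal D_{d,s,p}$ is the largest constant with this property \cite{BD,FS2}. For $p>1$, Kijaczko and Szczukiewicz \cite{KS} proved that
\begin{equation}\label{HM}
I_{s,p}(u)\ge C_{d,s,p,\tau}\int_\Rp e^{-\tau\rho}\frac{|u|^p}{x_d^{\al}}\,dx
\end{equation}
with a positive constant, for $\tau$ in a bounded interval $(0,\tau_{s,p})$. They left open the optimal range and the sharp constant. From now on $C_{d,s,p,\tau}$ is the best constant in \eqref{HM}. Deng and Yang \cite{DY} observed that \eqref{HM} extends to every $\tau>0$ by monotonicity. They also reduced $C_{d,s,p,\tau}$ to an angular variational problem, which for $p=2$ is an eigenvalue problem.

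The weights in \eqref{HM} grow as $\tau$ decreases, while the inequality is false for $\tau=0$. Our aim is to find out exactly which remainders are possible. In the case $sp=1$, logarithmic Hardy inequalities are known on bounded domains \cite{AdRS}, and, with a sharp constant, for functions supported in a slab $\{x_d<r\}$ \cite{KSa}. We shall not restrict the support or the value of $sp$.

\subsection{Sobolev--Bregman forms}
Write $a^{\langle t\rangle}=|a|^t\sgn a$. For $0<\al<2$ and $p>1$, with $\ga$, $\A$ and $\X$ defined from $\al$ and $p$ as above, let
$$
J_{\al,p}(u):=\int_\Rp\int_\Rp\frac{(u(x)-u(y))(u(x)^{\langle p-1\rangle}-u(y)^{\langle p-1\rangle})}{|x-y|^{d+\al}}\,dy\,dx-\mathcal D'_{d,\al,p}\int_\Rp\frac{|u|^p}{x_d^\al}\,dx,
$$
where
$$
\mathcal D'_{d,\al,p}=2\A\int_0^1\frac{(1-t^\ga)(1-t^{(p-1)\ga})}{(1-t)^{1+\al}}\,dt
$$
is the sharp Hardy constant of Kijaczko and Lenczewska \cite{KL}. The analogue of \eqref{HM} for $J_{\al,p}$ is \cite[Theorem 2]{KS}.

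\subsection{Main results}
For $p>1$ set $q=2$ if $sp\ne1$ and $q=p$ if $sp=1$, and let $q'=q/(q-1)$. With $\zeta$ the Riemann zeta function, define
\begin{equation}\label{kappa}
\kappa_{d,s,p}:=\begin{cases}
\displaystyle\frac{p-1}{p}\,\A\int_0^1\frac{t^\ga|1-t^\ga|^{p-2}\log^2t}{(1-t)^{1+sp}}\,dt,& sp\ne1,\\[12pt]
\displaystyle 2\A\Big(\frac{p-1}{p}\Big)^p\Gamma(p+1)\zeta(p),& sp=1.
\end{cases}
\end{equation}

\begin{thm}\label{thm1}
Let $d\ge2$, $0<s<1$ and $p>1$. There is $L=L(d,s,p)>0$ such that
\begin{equation}\label{main}
I_{s,p}(u)\ge\kappa_{d,s,p}\int_\Rp\frac{|u|^p}{x_d^{sp}(L+\rho)^q}\,dx,\qquad u\in\X.
\end{equation}
The exponent and the constant are both sharp. More precisely, if $W\ge0$ is measurable and $I_{s,p}(u)\ge\int W(\rho)|u|^px_d^{-sp}dx$ for all $u\in C_c(\Rp)$, then
$$
\liminf_{r\to\infty}r^qW(r)\le\kappa_{d,s,p}.
$$
\end{thm}

Inequality \eqref{main} implies \eqref{HM} for every $\tau>0$. For $sp=1$, the factor $2\A\Gamma(p+1)\zeta(p)$ also occurs in the boundary asymptotics of the weight in \cite{KSa}.

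We call a Radon measure $\mu$ on $\Rp$ \emph{admissible} if $I_{s,p}(u)\ge c\int|u|^pd\mu$ for some $c>0$ and all $u\in C_c(\Rp)$. For a dyadic cube $Q\subset\R^{d-1}$ of side $\ell_Q$, let $2Q$ be the open concentric cube of side $2\ell_Q$, and put
$$
B_Q=Q\times(0,2\ell_Q],\qquad \Om_Q^*=2Q\times(\tfrac12\ell_Q,\tfrac52\ell_Q).
$$

\begin{thm}\label{thm2}
Let $d\ge2$, $0<s<1$, $p>1$, and let $d\nu=x_d^{sp-1}d\mu$. The measure $\mu$ is admissible if and only if there is $C$ such that for every dyadic cube $Q$
\begin{gather}
\int|f|^p\,d\mu\le C[f]^p\quad\text{for all }f\in C_c(\Om_Q^*),\label{local}\\
\sum_{Q'\subset Q}\ell_{Q'}^{-\frac{d-1}{q-1}}\,\nu(B_{Q'})^{q'}\le C\nu(B_Q)<\infty,\label{testing}
\end{gather}
where the sum is over dyadic subcubes. In that case the inequality holds for all $u\in\X$. Condition \eqref{local} is automatic if $d\mu=W(x)x_d^{-sp}dx$ with $W$ bounded.
\end{thm}

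Condition \eqref{local} does not involve the boundary. After scaling it is the usual trace inequality for $W^{s,p}$ on a fixed cube, see \cite[Chapter 11]{MazB}. For bounded $W$ we have $d\nu=Wdx/x_d$, so the admissible bounded weights are the same for all pairs $(s,p)$ with $sp\ne1$. For angular weights we obtain a condition of Muckenhoupt type \cite{Muc}.

\begin{cor}\label{cor3}
Let $W\colon[0,\infty)\to[0,\infty)$ be bounded and measurable. Then $W(\rho)x_d^{-sp}dx$ is admissible if and only if
$$
\sup_{r>0}\,r^{q-1}\int_r^\infty W(t)\,dt<\infty.
$$
\end{cor}

The next result concerns the best constant in \eqref{HM}. Let
$$
\Lambda_q:=\inf\Big\{\int_0^\infty|f'|^q\,dt\colon f\in C_c^1((0,\infty)),\ \int_0^\infty e^{-t}|f|^q\,dt=1\Big\}.
$$

\begin{thm}\label{thm4}
Let $d\ge2$, $0<s<1$ and $p>1$. Then $\lim_{\tau\to0^+}\tau^{-q}C_{d,s,p,\tau}=(q')^q\Lambda_q\kappa_{d,s,p}$. In particular, if $sp\ne1$, then
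$$
C_{d,s,p,\tau}=\big(j_0^2\,\kappa_{d,s,p}+o(1)\big)\tau^2,
$$
where $j_0=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$.
\end{thm}

For comparison, the constant produced in \cite{KS} for $p>2$ is $O(\tau^p)$. The assumption $p>1$ cannot be dropped.

\begin{prop}\label{prop5}
Let $d\ge2$ and $0<s<1$. If $W\ge0$ is measurable and $I_{s,1}(u)\ge\int W(\rho)|u|x_d^{-s}dx$ for all $u\in C_c(\overline\Rp)$, then $W=0$ almost everywhere.
\end{prop}

\begin{thm}\label{thm6}
Let $d\ge2$, $0<\al<2$ and $p>1$. Theorems \ref{thm1} and \ref{thm4} hold for $J_{\al,p}$, with $\al$ in place of $sp$, with $q=2$ (also when $\al=1$), and with the constant
$$
\kappa'_{d,\al,p}=\frac{p-1}{p^2}\,\A\int_0^1\frac{(t^\ga+t^{(p-1)\ga})\log^2t}{(1-t)^{1+\al}}\,dt.
$$
Moreover, a measure is admissible for $J_{\al,p}$ if and only if it is admissible for $I_{\al/2,2}$.
\end{thm}

We do not find the least $L$ in \eqref{main}, nor a closed formula for $C_{d,s,p,\tau}$ at a fixed $\tau$.

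Our starting point is the ground-state representation of Frank and Seiringer \cite{FS1}. We perturb the ground state differently on each straight line; the use of lines goes back to Loss and Sloane \cite{LS}. Theorem \ref{thm2} is reduced to a Hardy inequality on a tree, of the kind characterised by Arcozzi, Rochberg and Sawyer \cite{ARS1,ARS2}.

\section{Proofs}

Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend on $d,s,p$ and on fixed auxiliary data, but never on $u$, $\tau$ or a cube. Since $[\,|u|\,]\le[u]$, we assume that $u\ge0$. We write $I=I_{s,p}$, $\kappa=\kappa_{d,s,p}$ and
$$
v=x_d^{-\ga}u,\qquad w=v^{p/q},\qquad\text{so that}\quad u^px_d^{-\al}=w^qx_d^{-1}.
$$
Let $S(t)=2\sinh(t/2)$, and note that $|S(t)|\asymp e^{|t|/2}\min\{1,|t|\}$. Put
$$
k(x,y)=|x-y|^{-d-\al},\qquad k_1(h)=|S(h)|^{-1-\al},\qquad
n(h)=\begin{cases}|S(\ga h)|^{p-2},&\ga\ne0,\\ |h|^{p-2},&\ga=0.\end{cases}
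$$
The function $h^2n(h)k_1(h)$ is $O(|h|^{p-1-\al})$ at the origin. It decays exponentially at infinity, because $(p-2)|\ga|<1+\al$. Hence we may define
$$
M=\int_\R h^2n(h)k_1(h)\,dh,\qquad \sigma=\frac{p-1}{q-1}\Big(\frac qp\Big)^{q-1}M.
$$
The substitution $t=e^{-|h|}$ shows that $\kappa=\A\sigma(q')^{-q}$.

\subsection{Ground-state representation}
For $a,b\ge0$ and $\xi\in\R$ let
$$
P(\xi)=(1-e^\xi)^{\langle p-1\rangle},\qquad R(a,b;\xi)=|a-b|^p-P(\xi)a^p-P(-\xi)b^p.
$$
We have
\begin{equation}\label{Pprime}
P'(\xi)=-(p-1)e^{p\xi/2}|S(\xi)|^{p-2}.
\end{equation}
Bounds for $R$ close to those below appear in \cite{FS1,DK,Fis}. We derive them from an exact formula. They extend to $ab=0$ by continuity.

\begin{lem}\label{pointwise}
Let $a,b>0$, $\la=\log(b/a)-\xi$ and $m=\min\{1,|\la|\}$. Then
\begin{equation}\label{RT}
R(a,b;\xi)=T(\xi,\la)\big(a^{p/2}e^{p\xi/4}-b^{p/2}e^{-p\xi/4}\big)^2,
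\end{equation}
where $T\ge0$, and the following statements hold.
\begin{itemize}
\item[(i)] If $\xi\ne0$, then $T(\xi,\la)\to\frac{2(p-1)}{p}|S(\xi)|^{p-2}$ as $\la\to0$.
\item[(ii)] $T(\xi,\la)\gtrsim1$ for $\xi$ in a compact subset of $\R\setminus\{0\}$ and all $\la$.
\item[(iii)] $T(\xi,\la)\lesssim|S(\xi)|^{p-2}+\one_{p>2}\,m^{p-2}$ for $\xi\neq0$.
\item[(iv)] $|a-b|^p\le2R(a,b;\xi)+C|\xi|^p\max\{a,b\}^p$ for $\xi$ in a bounded set.
\end{itemize}
\end{lem}

\begin{proof}
The function $R(a,b;\cdot)$ vanishes at $\log(b/a)$. Integrating its derivative with the help of \eqref{Pprime} gives
$$
R(a,b;\xi)=(p-1)(ab)^{p/2}\int_0^\la S(p(\la-r))\,|S(\xi+r)|^{p-2}\,dr.
$$
We have $\int_0^\la S(p(\la-r))\,dr=\frac2pS(p\la/2)^2$, and the square in \eqref{RT} equals $(ab)^{p/2}S(p\la/2)^2$. So \eqref{RT} holds with
\begin{equation}\label{T}
T(\xi,\la)=\frac{2(p-1)}{p}\int|S(\xi+r)|^{p-2}\,d\pi_\la(r).
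\end{equation}
Here $\pi_\la$ is the probability measure on the segment between $0$ and $\la$ with density proportional to $|S(p(\la-r))|$, and $\pi_0$ is the unit mass at $0$. This gives (i).

The density decreases in $|r|$ and is $O(m^{-1}e^{-p|r|/2})$. Thus the mass of any fixed neighbourhood of $0$ is bounded below uniformly in $\la$, and (ii) follows. The same bound yields, with $c=\min\{1,p-1\}$,
$$
T\lesssim e^{(p-2)|\xi|/2}Z,\qquad Z=\frac1m\int_{|r|\le|\la|}e^{-c|r|}\min\{1,|\xi+r|\}^{p-2}\,dr.
$$
Put $\xi_1=\min\{1,|\xi|\}$. If $p\ge2$, then $Z\lesssim(\xi_1+m)^{p-2}$. Let $p<2$. If $|\la|\le\xi_1/2$, then clearly $Z\lesssim\xi_1^{p-2}$. Otherwise the integral is $O(m^{p-1})$, so $Z\lesssim m^{p-2}\lesssim\xi_1^{p-2}$. This proves (iii).

For (iv), write
$$
|a-b|^p-R=P(\xi)(a^p-b^p)+(P(\xi)+P(-\xi))b^p.
$$
Now use $P(\xi)=O(|\xi|^{p-1})$, $P(\xi)+P(-\xi)=O(|\xi|^p)$ and Young's inequality.
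\end{proof}

For $x,y\in\Rp$ put $h=\log(y_d/x_d)$. If $h\ne0$, we can write $y=x+x_d(e^h-1)(z,1)$ with $z\in\R^{d-1}$. In these coordinates
\begin{equation}\label{coord}
k(x,y)\,dy=\A\,x_d^{-\al}e^{-p\ga h/2}k_1(h)\,dh\,d\omega(z),\qquad d\omega(z)=\frac{dz}{\A(1+|z|^2)^{(d+\al)/2}},
\end{equation}
and $\omega$ is a probability measure. Let $\eta$ be a measurable function such that
\begin{equation}\label{eta}
\eta(y,x)=-\eta(x,y),\qquad|\eta(x,y)|\le\delta|h|,
\end{equation}
where $\delta=\delta(d,s,p)>0$ is small. Define
$$
\E_\eta(u)=\int_\Rp\int_\Rp R\big(u(x),u(y);\ga h+\eta(x,y)\big)k(x,y)\,dy\,dx\in[0,\infty].
$$

\begin{lem}\label{gsr}
Suppose that the functions
$$
V_\ve(x)=2\int_{\R^{d-1}}\int_{|h|>\ve}\big(P(\ga h+\eta(x,y))-P(\ga h)\big)e^{-p\ga h/2}k_1(h)\,dh\,d\omega(z)
$$
are uniformly bounded and converge almost everywhere to $V$ as $\ve\to0^+$. Then for $0\le u\in\X$,
$$
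I(u)=\E_\eta(u)+\A\int_\Rp V\,u^px_d^{-\al}\,dx.
$$
In particular, $I=\E_0$.
\end{lem}

\begin{proof}
The function $e^{-p\ga h/2}k_1(h)$ behaves like $e^{-\al h}$ at $+\infty$ and like $e^h$ at $-\infty$. Since $-1<(p-1)\ga<\al$, the integrals over $|h|>\ve$ converge absolutely when $\delta$ is small. Pairing $h$ with $-h$ gives
$$
2\A\int_{|h|>\ve}P(\ga h)e^{-p\ga h/2}k_1(h)\,dh=2\A\int_\ve^\infty|S(\ga h)|^pk_1(h)\,dh\ \longrightarrow\ \mathcal D_{d,s,p}.
$$
Integrate the definition of $R$ against $k\one_{|h|>\ve}$, using the antisymmetry of $\ga h+\eta$ and \eqref{coord}. Then let $\ve\to0^+$. The two double integrals converge monotonically, and the potential term converges by dominated convergence.
\end{proof}

\subsection{Lower bounds on Whitney cubes}
Denote the dyadic parent of $Q$ by $\hQ$, and let
$$
\Om_Q=Q\times(\ell_Q,2\ell_Q],\qquad\Om_Q^+=Q\times(\tfrac32\ell_Q,2\ell_Q].
$$
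The sets $\Om_Q$ partition $\Rp$, and the sets $\Om_Q^*$ have bounded overlap. Writing $\avg$ for the mean with respect to Lebesgue measure, put
$$
w_Q=\avg_{\Om_Q^+}w,\qquad o_Q^q=\avg_{(x,y)\in\Om_Q^*\times\Om_\hQ^+}|w(x)-w(y)|^q.
$$
By Jensen's inequality,
\begin{equation}\label{osc}
|w_Q-w_\hQ|^q+\avg_{\Om_Q^*}|w-w_\hQ|^q\lesssim o_Q^q.
\end{equation}
The absorption in the next proof is a dyadic version of an argument of Dyda \cite{Dyd}.

\begin{lem}\label{lower}
Let $0\le u\in\X$. Then
\begin{equation}\label{tree-energy}
\sum_Q\ell_Q^{d-1}o_Q^q\lesssim I(u).
\end{equation}
If $\delta$ is small enough, then uniformly in $\eta$ satisfying \eqref{eta},
\begin{equation}\label{robust}
\E_\eta(u)\gtrsim Y:=\int_\Rp e^{-\rho/2}u^px_d^{-\al}\,dx.
\end{equation}
\end{lem}

\begin{proof}
Let $x\in\Om_Q^*$ and $y\in\Om_\hQ^+$. Then $|x-y|\asymp\ell_Q$ and $\log\frac65<h<\log8$. If $\ga\ne0$, Lemma \ref{pointwise}(ii) gives
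$$
R(u(x),u(y);\ga h+\eta)\gtrsim x_d^{\al-1}\big(w(x)-e^{-p\eta/2}w(y)\big)^2.
$$
If $\ga=0$, we use Lemma \ref{pointwise}(iv) instead. In both cases, for small $\delta$,
\begin{equation}\label{cube}
\iint_{\Om_Q^*\times\Om_\hQ^+}R\,k\ \ge\ \ell_Q^{d-1}\Big(c\,o_Q^q-C\delta^q\avg_{\Om_\hQ}w^q\Big).
\end{equation}
For $\eta=0$ we may take $\delta=0$, and summation gives \eqref{tree-energy}.

Let $m_Q=\int_{\Om_Q}|x_{d-1}x_d|^{-1/2}dx$ and $\theta_Q=\sup_{\Om_Q}e^{-\rho/2}\le1$. We have $e^{-\rho/2}\asymp\theta_Q$ on $\Om_Q\cup\Om_\hQ$ and $m_Q\asymp\ell_Q^{d-1}\theta_Q$. Hence $Y\asymp\sum m_Q\avg_{\Om_Q}w^q$, and $Y$ is finite. Let $\|\cdot\|$ be the norm of $\ell^q$ with weights $m_Q$; thus $\|w_Q\|<\infty$. The weights of the children of $Q$ add up to exactly $2^{-1/2}m_Q$. By \eqref{osc},
$$
\|w_Q\|\le C\|o_Q\|+\|w_\hQ\|=C\|o_Q\|+2^{-1/(2q)}\|w_Q\|.
$$
Therefore $\|w_Q\|\lesssim\|o_Q\|$, and \eqref{osc} gives $Y\lesssim\|o_Q\|^q$. Multiplying \eqref{cube} by $\theta_Q$ and summing, we get $\E_\eta(u)\ge(c-C\delta^q)Y$.
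\end{proof}

\subsection{Upper bounds and test functions}

\begin{lem}\label{upper}
If $v\ge0$ and $w=v^{p/q}$ are Lipschitz and compactly supported in $\Rp$, then
$$
I(x_d^\ga v)\lesssim\int_\Rp x_d^{q-1}|\nabla w|^q\,dx+\one_{p>q}\int_\Rp x_d^{p-1}|\nabla v|^p\,dx.
$$
\end{lem}

\begin{proof}
For $x,Y\in\Rp$ let $x\circ Y=(x'+x_dY',x_dY_d)$. The map $x\mapsto x\circ Y$ preserves the measure $dx/x_d$. Let $\Delta(Y)$ be the hyperbolic distance from $e_d$ to $Y$, so that $\cosh\Delta=1+|Y-e_d|^2/(2Y_d)$. If $\Gamma$ is the unit speed geodesic from $e_d$ to $Y$, then $|\partial_tf(x\circ\Gamma(t))|$ is at most the value of $x_d|\nabla f|$ at the point $x\circ\Gamma(t)$. Minkowski's inequality gives, for $r\ge1$,
\begin{equation}\label{shift}
\int_\Rp|f(x\circ Y)-f(x)|^r\frac{dx}{x_d}\le\Delta(Y)^r\int_\Rp x_d^{r-1}|\nabla f|^r\,dx.
\end{equation}
Substitute $y=x\circ Y$ in $I=\E_0$, so that $h=\log Y_d$. By \eqref{RT},
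\begin{equation}\label{group}
I(u)=\int_\Rp K(Y)\int_\Rp T_*\,|w(x\circ Y)-w(x)|^q\,\frac{dx}{x_d}\,dY,\qquad K(Y)=\frac{Y_d^{(\al-1)/2}}{|Y-e_d|^{d+\al}}.
\end{equation}
Here $T_*=1$ if $\ga=0$, and $T_*=T(\ga h,\log(v(y)/v(x)))$ if $\ga\ne0$. In the latter case Lemma \ref{pointwise}(iii) shows that
$$
T_*|w(y)-w(x)|^2\lesssim n(h)|w(y)-w(x)|^2+\one_{p>2}|v(y)-v(x)|^p.
$$
In view of \eqref{shift}, it remains to check that $K\Delta^p$ and, for $\ga\ne0$, $Kn(h)\Delta^2$ are integrable.

Near $e_d$ we have $\Delta\lesssim|Y-e_d|$ and $n(h)\asymp|Y_d-1|^{p-2}$, so integrability follows from $p>\max\{1,\al\}$. In the rest of the strip $|h|\le1$ we use $\Delta\lesssim\log(2+|Y|)$. For $|h|>1$ we use the identity $K(Y)dY=\A k_1(h)\,dh\,d\omega(z)$, the bound $\Delta\lesssim|h|+\log(2+|z|)$, and the exponential decay of $k_1$ and $nk_1$.
\end{proof}

\begin{lem}\label{test}
Let $\chi\in C_c^1((1,2)^{d-1})$ and $f\in C_c^1((0,\infty))$ be nonnegative. Assume that $\chi^{q/p}$ and $f^{q/p}$ are Lipschitz and that $\int\chi^q=1$. Let $u_\tau=x_d^\ga w_\tau^{q/p}$, where $w_\tau(x)=\chi(x')f(\tau\log(1/x_d))$. Then
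$$
\lim_{\tau\to0^+}\tau^{1-q}I(u_\tau)=\A\sigma\int_0^\infty|f'|^q\,dt.
$$
\end{lem}

\begin{proof}
On the support of $w_\tau$ we have $x_d\le e^{-c/\tau}$. So the two integrals in Lemma \ref{upper} are $O(\tau^{q-1})$ and $O(\tau^{p-1})$, respectively. By the proof of that lemma, the $Y$-integrand of \eqref{group}, multiplied by $\tau^{1-q}$, has an integrable majorant independent of $\tau$.

Fix $Y$ with $h\ne0$ and substitute $x_d=e^{-t/\tau}$. Then
$$
\frac{w_\tau(x\circ Y)-w_\tau(x)}{\tau}=\frac{\chi(x'+e^{-t/\tau}Y')f(t-\tau h)-\chi(x')f(t)}{\tau}\longrightarrow-h\chi(x')f'(t).
$$
The convergence is bounded and the supports stay in a fixed compact set. If $\ga\ne0$, then $T_*$ is bounded, and it tends to $\frac{2(p-1)}{p}n(h)$ wherever $\chi f>0$. At the remaining points $\chi f'=0$. Hence in both cases $\tau^{1-q}$ times the inner integral in \eqref{group} tends to $\frac\sigma Mh^2n(h)\int|f'|^q$. Now integrate against $K(Y)dY=\A k_1(h)\,dh\,d\omega(z)$.
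\end{proof}

The condition on $f^{q/p}$ does not affect the infima considered below. They may be computed over nonnegative $f\in C_c^1((0,\infty))$, and each such $f$ is the $W^{1,q}$ limit, as $\epsilon\to0$, of the functions $f^{p+1}(\epsilon+f)^{-p}$, which satisfy the condition.

\subsection{Perturbed ground states}
In this subsection $F\in C^2(\R)$ and $E$ are positive functions such that
\begin{equation}\label{FE}
E\text{ is bounded},\quad\log E\text{ is Lipschitz},\quad F\le E,\quad|F'|\le EF,\quad|F''|\le E^2F.
\end{equation}
We put
$$
\mathcal LF=-(F^{q-1})'-(q-1)F^q.
$$
If $F=f'/f$ with $f>0$, then $\mathcal LF=-((f')^{q-1})'/f^{q-1}$.

\begin{lem}\label{expansion}
Let $\psi'(t)=\frac qp\tau F(\tau t)$ and
$$
\Psi(t)=2\lim_{\ve\to0^+}\int_{|h|>\ve}\big(P(\ga h+\psi(t-h)-\psi(t))-P(\ga h)\big)e^{-p\ga h/2}k_1(h)\,dh.
$$
For small $\tau$ the limit exists, the truncated integrals are bounded uniformly in $t$ and $\ve$, and
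$$
\Psi(t)=\sigma\tau^q(\mathcal LF)(\tau t)+O\big(\tau^{q+1}(E^2F^{q-1})(\tau t)\big),\qquad t\in\R.
$$
\end{lem}

\begin{proof}
Fix $t$ and put $\be=\psi'(t)$, $\be_h=(\psi(t+h)-\psi(t))/h$ and $\theta=\tau E(\tau t)$. The letter $\Theta$ stands for any function of the form $(1+|h|)^Ce^{C\tau|h|}$. For small $\tau$ we have $\int h^2nk_1\Theta\,dh\lesssim1$. Since $\log F$ and $\log E$ are Lipschitz, \eqref{FE} gives
\begin{gather*}
\be\lesssim\theta\lesssim\tau,\qquad\be_h\lesssim\tau,\qquad\be/\Theta\le\be_h\le\Theta\be,\\
|\be_h-\be|\lesssim\theta\be|h|\Theta,\qquad\big|\be_h-\be-\tfrac12\psi''(t)h\big|\lesssim\theta^2\be h^2\Theta.
\end{gather*}
Next, for $0<r\lesssim\tau$,
\begin{equation}\label{Nexp}
|S((r-\ga)h)|^{p-2}=r^{q-2}n(h)\big(1+O(r\Theta)\big).
\end{equation}
If $\ga\ne0$, this holds because the logarithmic derivative in $r$ of the left-hand side is $O(1+|h|)$. If $\ga=0$, it follows from $1\le S(y)/y\le e^{|y|/2}$.

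Replacing $h$ by $-h$ and using \eqref{Pprime}, we obtain
$$
\Psi(t)=-2(p-1)\lim_{\ve\to0^+}\int_{|h|>\ve}h\int_0^{\be_h}|S((r-\ga)h)|^{p-2}e^{prh/2}\,dr\,k_1(h)\,dh.
$$
Split the inner integral at $r=\be$, and write $\Psi=\Psi_1+\Psi_2$ accordingly. In $\Psi_1$ we pair $h$ with $-h$. By \eqref{Nexp},
\begin{align*}
\Psi_1&=-2(p-1)\int_0^\infty h\int_0^\be|S((r-\ga)h)|^{p-2}S(prh)\,dr\,k_1(h)\,dh\\
&=-\frac{p(p-1)}{q}M\be^q+O(\be^{q+1}).
\end{align*}
For $r$ between $\be$ and $\be_h$, the inner integrand equals $\be^{q-2}n(h)(1+O(\theta\Theta))$. Hence
\begin{align*}
\Psi_2&=-2(p-1)\int_\R h(\be_h-\be)\be^{q-2}n(h)\big(1+O(\theta\Theta)\big)k_1(h)\,dh\\
&=-(p-1)M\be^{q-2}\psi''(t)+O(\theta^2\be^{q-1}).
\end{align*}
Both integrals converge absolutely, uniformly in $t$, which gives the claims about truncations. Finally, $\be^{q+1}\lesssim\theta^2\be^{q-1}$, and the two main terms add up to $\sigma\tau^q(\mathcal LF)(\tau t)$.
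\end{proof}

\begin{lem}\label{transfer}
Let $U\colon[0,\infty)\to[0,\infty)$ be convex and nonincreasing. Assume that $\mathcal LF\ge U+cE^2F^{q-1}$ on $[0,\infty)$ for some $c>0$. Then for all small $\tau$,
$$
I(u)\ge\A\sigma\tau^q\int_\Rp U\big(\tau(\rho+c_0)\big)\frac{|u|^p}{x_d^\al}\,dx,\qquad u\in\X,
$$
where $c_0=\frac12\int\log(1+z_{d-1}^2)\,d\omega(z)<\infty$.
\end{lem}

\begin{proof}
Let $b(x,y)$ be the $(d-1)$-th coordinate of the point where the line through $x$ and $y$ meets $\partial\Rp$. With $\psi$ as in Lemma \ref{expansion}, define for almost all $x,y$
$$
\eta(x,y)=\psi\Big(\log\frac{|b(x,y)|}{y_d}\Big)-\psi\Big(\log\frac{|b(x,y)|}{x_d}\Big).
$$
Since $b$ is symmetric and $|\psi'|\lesssim\tau$, condition \eqref{eta} holds for small $\tau$. In the coordinates \eqref{coord} we have $b=x_{d-1}-x_dz_{d-1}$, which does not depend on $h$. So Lemma \ref{gsr} applies, with
$$
V(x)=\int\Psi(t)\,d\omega(z),\qquad t=\log|X-z_{d-1}|,\qquad X=\frac{x_{d-1}}{x_d}.
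$$
By Lemma \ref{expansion}, for small $\tau$ we have $\Psi(t)\ge\sigma\tau^qU(\tau t)$ for $t\ge0$, and $|\Psi|\lesssim\tau^q$ on $\R$. Thus
$$
\Psi(t)\ge\sigma\tau^qU(\tau t_+)-C\tau^q\one_{t<0}.
$$
Since $e^\rho=(1+X^2)^{1/2}$, the Cauchy--Schwarz inequality gives $t_+\le\rho+\frac12\log(1+z_{d-1}^2)$. Under $\omega$ the variable $z_{d-1}$ has density proportional to $(1+z_{d-1}^2)^{-1-\al/2}$, so $\omega(\{t<0\})\lesssim e^{-2\rho}$. By Jensen's inequality,
$$
V(x)\ge\sigma\tau^qU\big(\tau(\rho+c_0)\big)-C\tau^qe^{-2\rho}.
$$
For small $\tau$ the contribution of the last term is absorbed by $\E_\eta(u)$, thanks to \eqref{robust}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
The function $g(\be)=(q-1)(\be-\be^{q'})$ has its maximum $(q')^{-q}$ at $\be_0=(q')^{1-q}$. For $t\ge0$ put $r=1+t$ and
$$
F(t)=r^{-1}(\be_0+\epsilon/r)^{1/(q-1)}.
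$$
Since $g'(\be_0)=0$, for a small fixed $\epsilon>0$ we have
$$
\mathcal LF=r^{-q}\Big(g\big(\be_0+\tfrac\epsilon r\big)+\frac\epsilon r\Big)\ge(q')^{-q}r^{-q}+\frac\epsilon2r^{-q-1}.
$$
Extend $F$ to a positive $C^2$ function on $\R$ which is constant near $-\infty$. Then \eqref{FE} holds with $E=C/(1+t_+)$, and $E^2F^{q-1}\asymp r^{-q-1}$ for $t\ge0$. Lemma \ref{transfer} with $U(t)=(q')^{-q}(1+t)^{-q}$ and a fixed small $\tau$ gives \eqref{main} with $L=\tau^{-1}+c_0$.

For the sharpness, suppose that $W(r)\ge\kappa_1r^{-q}$ for large $r$. On the support of the function $u_\tau$ from Lemma \ref{test} we have
\begin{equation}\label{rho}
\rho=\frac t\tau+O(1),\qquad t=\tau\log\frac1{x_d}.
\end{equation}
Hence $\tau^{1-q}\int\rho^{-q}u_\tau^px_d^{-\al}dx\to\int t^{-q}f^q\,dt$, and Lemma \ref{test} yields
$$
\kappa_1\int_0^\infty t^{-q}f^q\,dt\le\A\sigma\int_0^\infty|f'|^q\,dt.
$$
The sharp constant in the one-dimensional Hardy inequality is $(q')^{-q}$. Therefore $\kappa_1\le\A\sigma(q')^{-q}=\kappa$.
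\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The proof has three steps. They involve the inequality
\begin{equation}\label{tree}
\int\Big(\sum_Qf_Q\one_{B_Q}\Big)^qd\nu\le C\sum_Q\ell_Q^{d-1}f_Q^q,\qquad f_Q\ge0,
\end{equation}
which it suffices to check for finite sums.

\medskip\noindent\textbf{Step one: \eqref{tree} is equivalent to \eqref{testing}.}
This is the tree theorem of \cite{ARS1}, and we include the short proof by a maximal function, as in \cite{ARS2}. Each of the two conditions implies $\nu(B_Q)<\infty$. Let $a_Q=\ell_Q^{-(d-1)/(q-1)}\nu(B_Q)^{q'}$, and let $\langle g\rangle_Q$ be the $\nu$-mean of $g\ge0$ over $B_Q$; boxes of measure zero are omitted. By duality, \eqref{tree} is equivalent to
$$
\sum_Qa_Q\langle g\rangle_Q^{q'}\le C\int g^{q'}d\nu.
$$
The choice $g=\one_{B_Q}$ gives \eqref{testing}.

Conversely, assume \eqref{testing}, fix a finite family of cubes, and let $g^*=\max\langle g\rangle_Q\one_{B_Q}$ over this family. Any two boxes are nested or disjoint. Applying \eqref{testing} to the maximal cubes with $\langle g\rangle_Q>t$, we get $\sum_{\langle g\rangle_Q>t}a_Q\le C\nu(\{g^*>t\})$. Now integrate against $t^{q'-1}dt$ and use Doob's maximal inequality.

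\medskip\noindent\textbf{Step two: necessity.}
Let $\mu$ be admissible. Then \eqref{local} follows from $I(f)\le[f]^p$.

To prove \eqref{tree}, choose $0\le\chi_Q\le1$ equal to $1$ on $Q$, supported in $2Q$, with $|\nabla\chi_Q|\lesssim1/\ell_Q$. For $N\ge1$ let $g_N$ be the continuous function equal to $1$ on $[-1,N]$, equal to $0$ outside $[-2,2N]$, and linear on the two remaining intervals. Put $\phi_Q(x)=\chi_Q(x')g_N(\log(\ell_Q/x_d))$. Then
$$
x_d|\nabla\phi_Q|\lesssim\one_{2Q}(x')\Big(\frac{x_d}{\ell_Q}\one_{x_d\le e^2\ell_Q}+\frac1N\one_{N\le\log(\ell_Q/x_d)\le2N}\Big).
$$
Consequently, uniformly in $N$,
\begin{equation}\label{bumps}
\sum_Qx_d|\nabla\phi_Q|\lesssim1,\qquad\int_\Rp|\nabla\phi_Q|\,dx\lesssim\ell_Q^{d-1}.
\end{equation}
Let $r=\max\{1,p/q\}$, $w=\sum f_Q\phi_Q^r$ and $v=w^{q/p}$, the sum being finite. Put $G=\sum f_Qx_d|\nabla\phi_Q|$, so that $x_d|\nabla w|\lesssim G$. If $p\le q$, then $v$ is clearly Lipschitz. If $p>q$, then $v$ is the $\ell^r$ norm of the sequence $(f_Q^{1/r}\phi_Q)$. It is again Lipschitz, and
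$$
(x_d|\nabla v|)^p\le\Big(\sum_Qf_Q(x_d|\nabla\phi_Q|)^r\Big)^q\lesssim G^q.
$$
By H\"older's inequality and \eqref{bumps}, $G^q\lesssim\sum f_Q^qx_d|\nabla\phi_Q|$. Admissibility and Lemma \ref{upper} now give
$$
\int w^q\,d\nu\lesssim I(x_d^\ga v)\lesssim\int_\Rp G^q\frac{dx}{x_d}\lesssim\sum_Q\ell_Q^{d-1}f_Q^q.
$$
Letting $N\to\infty$ and using Fatou's lemma, we obtain \eqref{tree}.

\medskip\noindent\textbf{Step three: sufficiency.}
Assume \eqref{local} and \eqref{tree}, and let $0\le u\in\X$. Fix $Q$ and write $\ell=\ell_Q$. Put $t_Q=C_0\ell^\ga w_\hQ^{q/p}$, where $C_0=C_0(s,p)$ is so large that $w>2w_\hQ$ on the set $D=\Om_Q^*\cap\{u>t_Q\}$. By \eqref{osc},
$$
\ell^{-\al}\int_Du^p\,dx\lesssim\ell^{-1}\int_D|w-w_\hQ|^q\,dx\lesssim\ell^{d-1}o_Q^q.
$$
Let $g=(u-t_Q)_+$. Let $\chi\in C_c^1(\Om_Q^*)$ be a rescaled copy of a fixed cutoff function, equal to $1$ on $\Om_Q$. Then
$$
[\chi g]^p\lesssim\iint_{\Om_Q^*\times\Om_Q^*}|g(x)-g(y)|^pk+\ell^{-\al}\int_Du^p\,dx.
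$$
For $x,y\in\Om_Q^*$ we have $|h|\lesssim|x-y|/\ell$, and $g(x)=g(y)$ unless $\max\{u(x),u(y)\}>t_Q$. So by Lemma \ref{pointwise}(iv),
$$
|g(x)-g(y)|^p\le2R(u(x),u(y);\ga h)+C\frac{|x-y|^p}{\ell^p}\big((u^p\one_D)(x)+(u^p\one_D)(y)\big).
$$
Since $u\le t_Q+\chi g$ on $\Om_Q$, these estimates and \eqref{local} give
$$
\int_{\Om_Q}u^p\,d\mu\lesssim\nu(\Om_Q)w_\hQ^q+\iint_{\Om_Q^*\times\Om_Q^*}R\,k+\ell^{d-1}o_Q^q.
$$
The sums over $Q$ of the last two terms are $O(I(u))$, by Lemma \ref{gsr} and \eqref{tree-energy}. For the first term let $f_Q=|w_Q-w_\hQ|$. As $u$ has bounded support, $w_Q=0$ for all large cubes. Telescoping shows that $w_\hQ\le\sum_{Q'}f_{Q'}\one_{B_{Q'}}$ on $\Om_Q$. Hence \eqref{tree}, \eqref{osc} and \eqref{tree-energy} yield $\sum\nu(\Om_Q)w_\hQ^q\lesssim I(u)$. This proves sufficiency.

Finally, if $f\in C_c(\Om_Q^*)$, then restricting the integral defining $[f]^p$ to $\Om_Q^*\times\Om_\hQ^+$ gives $[f]^p\gtrsim\ell_Q^{-\al}\int|f|^p\,dx$. So \eqref{local} holds for bounded $W$.
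\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Here $d\nu=W(\rho)\,dx/x_d$, and by the previous proof admissibility is equivalent to \eqref{tree}. On a vertical line with $x_{d-1}\ne0$ we have $dx_d/x_d=(1-e^{-2\rho})^{-1}|d\rho|$.

Assume \eqref{tree}. Take $f_Q=1$ for the dyadic cubes $Q\subset[1,2)^{d-1}$ with $\ell_Q>2^{-N}$, and $f_Q=0$ otherwise. We get
$$
N^q\int_{N+2}^\infty W\,dt\le N^q\,\nu\big([1,2)^{d-1}\times(0,2^{-N})\big)\le CN
$$
for all $N\ge1$. Since $W$ is bounded, the stated condition follows.

Conversely, assume that condition, and let $d\nu_0=(1+\rho)^{-q}dx/x_d$. Integrating along vertical lines, separately over $\rho\le1$ and $\rho>1$, we find that $\nu(B_Q)\lesssim\nu_0(B_Q)$ for all $Q$. The superlevel sets of a finite sum $\sum f_Q\one_{B_Q}$ are disjoint unions of boxes. So \eqref{tree} for $\nu$ follows from \eqref{tree} for $\nu_0$, and the latter holds by Theorem \ref{thm1}.
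\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By \eqref{rho}, $\tau\int e^{-\tau\rho}u_\tau^px_d^{-\al}dx\to\int e^{-t}f^q\,dt$. Lemma \ref{test} therefore gives $\limsup\tau^{-q}C_{d,s,p,\tau}\le\A\sigma\Lambda_q$.

For the lower bound, note that the completion of $C_c^1((0,\infty))$ in the norm $\|f'\|_q$ consists of all $f$ with $f(0)=0$ and $f'\in L^q$. Such functions satisfy $|f(t)|\le t^{1/q'}\|f'\|_q$, and the embedding into $L^q(e^{-t}dt)$ is compact. So $\Lambda_q$ is positive and is attained at some $f\ge0$. The Euler--Lagrange equation reads
$$
f'(t)^{\langle q-1\rangle}=\Lambda_q\int_t^\infty e^{-r}f(r)^{q-1}\,dr.
$$
Hence $f'>0$ and $f$ is bounded.

Fix $\epsilon>0$. For $t\ge0$ let $F(t)=(f'/f)(t+\epsilon)$ and $\Phi=F^{q-1}$. Then $\Phi\asymp e^{-t}$ and
$$
\mathcal LF=-\Phi'-(q-1)\Phi^{q'}=\Lambda_qe^{-\epsilon-t}.
$$
It follows that $|\Phi'|+|\Phi''|\lesssim\Phi$. After extending $F$ to $\R$ as before, \eqref{FE} holds with $E$ constant. Lemma \ref{transfer} with $U(t)=\Lambda_qe^{-2\epsilon-t}$ gives, for small $\tau$,
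$$
C_{d,s,p,\tau}\ge\A\sigma\Lambda_q\,e^{-2\epsilon-c_0\tau}\,\tau^q.
$$
Let $\tau\to0$ and then $\epsilon\to0$, and recall that $\A\sigma=(q')^q\kappa$.

If $q=2$, the bounded solutions of $-f''=\Lambda_2e^{-t}f$ are the multiples of $J_0(2\sqrt{\Lambda_2}\,e^{-t/2})$. The conditions $f(0)=0$ and $f>0$ on $(0,\infty)$ force $\Lambda_2=j_0^2/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop5}]
For $p=1$ we have $P(\xi)=-\sgn\xi$, $\ga<0$ and $R\ge0$. The proof of Lemma \ref{gsr} with $\eta=0$ gives
$$
I_{s,1}(u)=4\iint_{y_d>x_d}\big(u(y)-u(x)\big)_+\,k(x,y)\,dy\,dx,\qquad u\ge0.
$$
Let first $d=2$ and $u_\epsilon(x)=(1-x_2-\epsilon|x_1|)_+$. Suppose that $y_2>x_2$ and $u_\epsilon(y)>u_\epsilon(x)$. Then $y$ lies in a triangle of area $1/\epsilon$, and both $y_2-x_2$ and $u_\epsilon(y)-u_\epsilon(x)$ are at most $\min\{1,\epsilon|x_1-y_1|\}$. Therefore
$$
I_{s,1}(u_\epsilon)\le\frac4\epsilon\int_\R\frac{\min\{1,\epsilon|r|\}^2}{|r|^{2+s}}\,dr=C\epsilon^s.
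$$
Since $u_\epsilon$ increases to $(1-x_2)_+$ as $\epsilon\to0$, we conclude that $W=0$ almost everywhere.

For $d\ge3$ we use product functions, as in \cite{DY}. Write $x=(x'',\widetilde x)\in\R^{d-2}\times\R^2_+$. Take $u=g(x''/N)u_\epsilon(\widetilde x)$, where $0\le g\in C_c^1(\R^{d-2})$ and $\int g=1$. The triangle inequality and integration of the kernel over $\R^{d-2}$, which produces the factor $\mathcal D_{d,s,1}/\mathcal D_{2,s,1}$, give
$$
I_{s,1}(u)\le N^{d-2}\big(C\epsilon^s+C_\epsilon N^{-s}\big).
$$
Divide by $N^{d-2}$, let $N\to\infty$, and argue as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6}]
We may again assume that $u\ge0$. In the definition of $R$ replace $|a-b|^p$ by $(a-b)(a^{p-1}-b^{p-1})$, and take
$$
P(\xi)=\tfrac1p\big(1-e^{(p-1)\xi}\big)+\tfrac{p-1}{p}\big(1-e^\xi\big).
$$
Then $R(a,b;\log(b/a))=0$, and \eqref{Pprime} holds with $|S(\xi)|^{p-2}$ replaced by
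$$
\mathcal N(\xi)=\tfrac2p\cosh\tfrac{(p-2)\xi}{2}.
$$
Thus \eqref{RT}, \eqref{T} and Lemma \ref{pointwise}(i) hold with the same replacement. Since $|\log(\mathcal N(\xi+r)/\mathcal N(\xi))|\le|p-2||r|/2$ and $|p-2|<p$, the bound on the density of $\pi_\la$ gives
\begin{equation}\label{TN}
T(\xi,\la)\asymp\mathcal N(\xi)\quad\text{for all }\xi,\la.
\end{equation}
This takes the place of parts (ii) and (iii) of Lemma \ref{pointwise}. It is valid at $\xi=0$ too, so for every $\al$ we can follow the case $\ga\ne0$ above, with $q=2$ and $n(h)=\mathcal N(\ga h)$. We list what has to be checked.

In Lemma \ref{gsr}, the integrals converge because $\ga$ and $(p-1)\ga$ lie in $(-1,\al)$. Pairing $h$ with $-h$ now produces $2\A\int_0^\infty S(\ga h)S((p-1)\ga h)k_1\,dh=\mathcal D'_{d,\al,p}$. Lemma \ref{lower} uses only the lower bound in \eqref{TN}. Lemmas \ref{upper} and \ref{test} use the upper bound, and the term with $\nabla v$ is absent. The integrals of $h^2nk_1$ and $Kn\Delta^2$ are finite, since $n$ is locally bounded, $\al<2$ and $|p-2||\ga|<1+\al$. Formula \eqref{Nexp} holds for $\mathcal N$ because $\log\mathcal N$ is even and Lipschitz, so Lemmas \ref{expansion} and \ref{transfer} carry over. The proofs of Theorems \ref{thm1} and \ref{thm4} then give the constant
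$$
\frac{\A\sigma}{4}=\frac{p-1}{2p}\,\A\int_\R h^2\mathcal N(\ga h)k_1(h)\,dh=\kappa'_{d,\al,p}.
$$

It remains to compare the admissible measures. Since $\mathcal N\ge2/p$, formulas \eqref{RT} and \eqref{TN} give $J_{\al,p}(u)\gtrsim I_{\al/2,2}(u^{p/2})$, as was already shown in \cite{KS}. So a measure admissible for $I_{\al/2,2}$ is admissible for $J_{\al,p}$.

Conversely, let $\mu$ be admissible for $J_{\al,p}$. Step two of the proof of Theorem \ref{thm2} gives \eqref{tree} with $q=2$. Testing with $u=|f|^{2/p}$ and using $(a-b)(a^{p-1}-b^{p-1})\lesssim(a^{p/2}-b^{p/2})^2$, we get \eqref{local} for the parameters $(\al/2,2)$. By Theorem \ref{thm2}, $\mu$ is admissible for $I_{\al/2,2}$.
\end{proof}

\end{document}
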